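# Pairwise independent joinings of mixing actions with polynomial complexity or finite spectral multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Junco and Rudolph asked whether a pairwise independent self-joining of a weakly mixing transformation of zero entropy must be the product measure. We show that this is so for every mixing transformation of polynomial complexity, and for every mixing transformation whose absolutely continuous spectrum has finite multiplicity. Both facts follow from a theorem on joinings of three actions of a countable group: if an action which is mixing of all orders is independent of each of the other two, and one of these two is small in either of the above senses, then it is independent of their join. The theorem applies to all probability preserving rank-one actions of amenable groups. In the class of countable groups the polynomial bound on the complexity is optimal.

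## 0. Introduction

A probability preserving action is *pairwise independently determined* (PID) if each of its pairwise independent self-joinings, of any order, is the product measure. Del Junco and Rudolph [dJRu] introduced this property to pass from 2-fold self-joinings to self-joinings of all orders. Such a passage is a recurring step in the theory of rank-one systems. For instance, Danilenko's proof that the non-rigid totally ergodic rank-one maps with bounded parameters have minimal self-joinings [Da, Theorem I] treats order 2 directly and obtains the higher orders from [GlHoRu].

Bernoulli shifts and ergodic rotations are not PID, because of the joinings $(x,y,x+y)$ and $(x,y,2y-x)$. The question of [dJRu] is whether positive entropy and eigenvalues are the only obstructions:

— is every weakly mixing transformation of zero entropy PID?

The answer is affirmative for weakly mixing transformations with singular spectrum (Host [Ho]) and for mixing transformations of finite rank (Ryzhikov [Ry1], after Kalikow [Ka] and King [Ki1]). It is also affirmative for horocycle flows [Ra] and, more generally, for weakly mixing quasi-simple flows [RyTh]. Janvresse and de la Rue [JadR] excluded symbolic counterexamples in which one coordinate is a continuous function of the other two. The case of simple Lebesgue spectrum is singled out in [Ry2] as one where a counterexample had not been ruled out.

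A mixing PID transformation is mixing of all orders. This consequence of PID was recently obtained for all mixing transformations in a preprint by OpenAI.

**Multiple mixing theorem** [OA1, Theorem 1.1]. *Every invertible mixing probability preserving transformation is mixing of every finite order.*

That theorem concerns only the joinings which are limits of off-diagonal measures. It does not give PID, as the Bernoulli shifts show. Our purpose is to prove that multiple mixing does imply PID under either of two mild size restrictions.

We say that an action has *polynomial complexity* if, at every fixed accuracy, most of its names over some arbitrarily large finite sets $F$ are covered by polynomially many (in $\#F$) Hamming balls (Definition 1.1). The degree of the polynomial may depend on the accuracy.

**Theorem A.** *Let $T$ be a mixing transformation which satisfies one of the following conditions:*

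(i) *$T$ has polynomial complexity;*

(ii) *the multiplicity function of the absolutely continuous part of the spectrum of $T$ is finite almost everywhere.*

*Then $T$ is PID. Moreover, every pairwise independent joining of $T$ with two arbitrary transformations is the product measure.*

Condition (ii) contains the mixing case of Host's theorem and Ryzhikov's finite rank theorem. It also covers every transformation with Lebesgue spectrum of finite multiplicity, such as the one constructed in [OA2]. Condition (i) holds for every diffeomorphism of a compact manifold with polynomial growth of derivatives. Thus all mixing smooth time changes of linear flows on tori [Fa], of nilflows [AvFoRaUl] and of unipotent flows on compact homogeneous spaces are PID (Example 1.3). No information about their 2-fold joinings is needed.

Theorem A is derived from our main result, which holds for actions of a countable infinite group $G$. It requires only two of the three independence relations, and no ergodicity (see Theorems 3.3 and 3.4).

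**Theorem B.** *Let $\lambda$ be a joining of $G$-actions $R$, $S$ and $T$ in which $S$ is independent of $R$ and independent of $T$. Suppose that one of the following holds:*

(i) *$S$ is mixing of all orders and $T$ has polynomial complexity;*

(ii) *$S$ is mixing of order $4$, $G$ is amenable and $T$ has finite multiplicity (for instance, $T$ is of rank one);*

(iii) *$S$ is mixing of order $4$, $G=\mathbb Z$ and $T$ satisfies condition* (ii) *of Theorem A.*

*Then $S$ is independent of the join of $R$ and $T$.*

The proof of Theorem B is self-contained. The multiple mixing theorem is used only in Theorems A and D, to replace "mixing of all orders" with "mixing".

The next statement applies to the probability preserving $(C,F)$-actions of [Da], with no restriction on the shapes of the towers.

**Theorem C.** *A rank-one action of an amenable group $G$ which is mixing of order $4$ is PID. If $G$ is Abelian then it is mixing of all orders. The same holds for actions of finite multiplicity.*

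Disjointness from a given system does not in general pass to joinings (see [LePa]). Theorem B shows that it does in the following situation, where $T$ need not be mixing.

**Theorem D.** *Let $S$ be a mixing transformation. Let $T$ be a factor of a joining of countably many transformations, each of which satisfies* (i) *or* (ii) *of Theorem A (for instance, is of rank one).*

(i) *If $S$ is disjoint from $T$ and from a transformation $R$ then $S$ is disjoint from every joining of $R$ and $T$.*

(ii) *Every factor of $S\times T$ which is independent of $S$ is contained in $T$.*

Finally, we test the hypotheses of Theorem B (see Theorems 5.1 and 5.2).

**Theorem E.** (i) *Let $G=\bigoplus_{\mathbb N}\mathbb Z/2\mathbb Z$ and let $\omega(n)\to\infty$ arbitrarily slowly. There is a $G$-action which is mixing of all orders, has complexity at most $(\#F)^{\omega(\#F)}$ along a Følner sequence, and is not PID.*

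(ii) *For $G=\mathbb Z$, Theorem B*(i) *fails if $S$ is only assumed to be weakly mixing.*

We do not settle the question of [dJRu] in full. Theorem A says nothing about weakly mixing transformations which are not mixing. It shows that a mixing counterexample must have both superpolynomial complexity and an absolutely continuous component of infinite multiplicity. By Theorem E(i), an argument that goes beyond polynomial complexity has to use specific properties of the acting group.

The idea of the proof is as follows. If the conclusion of Theorem B fails then $\int fgh\,d\lambda\ne0$ for some functions $f,g,h$ of the three coordinates, with $g$ of mean zero. This correlation persists, on average, when each function is replaced by a product of $k$ of its translates. Multiple mixing makes the products formed from $g$ almost orthogonal. Smallness of $T$ puts the products formed from $h$ near a space whose dimension is much less than their number. A Hilbert space inequality (Theorem 2.1) shows that these two facts are incompatible.

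In §1 we discuss the two notions of smallness. The inequality is proved in §2 and Theorem B in §3. In §4 we deduce Theorems A, C and D, and §5 contains the examples.

## 1. Actions of polynomial complexity and spectrally small actions

### 1.1. Joinings and mixing

Throughout, $G$ is a countable infinite group. By $R$, $S$, $T$ we denote measure preserving $G$-actions on standard probability spaces $(X,\mu_X)$, $(Y,\mu_Y)$, $(Z,\mu_Z)$. Functions are real unless stated otherwise.

A *joining* of a family of actions is a measure on the product of their spaces which is invariant under the diagonal action and has the given marginals. We identify each action with its coordinate $\sigma$-algebra, and $R\vee T$ denotes the $\sigma$-algebra generated by two coordinates. Two actions are *disjoint* if the product measure is their only joining.

The action $S$ is *mixing of order $m$* if for all $r\le m$ and $\varphi_1,\dots,\varphi_r\in L^\infty(\mu_Y)$,
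$$
\int\prod_{i=1}^r\varphi_i\circ S_{t_i}\,d\mu_Y\to\prod_{i=1}^r\int\varphi_i\,d\mu_Y
$$
whenever $t_it_j^{-1}\to\infty$ for all $i\ne j$.

### 1.2. Polynomial complexity

Let $C\subset Z$ be measurable and let $F\subset G$ be finite. The *$(C,F)$-name* of $z\in Z$ is the word $(1_C(T_tz))_{t\in F}\in\{0,1\}^F$. Endow $\{0,1\}^F$ with the normalized Hamming distance. Denote by $\operatorname{cov}(C,F,\epsilon)$ the least number of closed balls of radius $\epsilon$ that cover the names of the points of a set of measure at least $1-\epsilon$. These are the covering numbers of Katok and Thouvenot [KaTh] and Ferenczi [Fe].

**Definition 1.1.** $T$ has *polynomial complexity* if for all $C$ and $\epsilon>0$ there is $d>0$ such that $\operatorname{cov}(C,F,\epsilon)\le(\#F)^d$ for finite sets $F\subset G$ of arbitrarily large cardinality.

The sets $F$ need not be Følner. Markov's inequality gives the following useful bound:
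$$
\text{if }\mu_Z(C\triangle C')\le\epsilon^2\text{ and there are at most $n$ distinct $(C',F)$-names, then }\operatorname{cov}(C,F,\epsilon)\le n. \tag{1-1}
$$

**Proposition 1.2.** *Let $T$ be a homeomorphism of a compact Riemannian manifold $Z$. Suppose that for some $L,a>0$, the map $T^j$ is $Ln^a$-Lipschitz whenever $0\le j<n$. Then $T$ has polynomial complexity for every invariant Borel probability.*

*Proof.* Given $C$ and $\epsilon$, choose a Lipschitz function $\varphi$ with $\|\varphi-1_C\|_1<\epsilon^2/4$. The set
$$
Z_n:=\Big\{z\ \Big|\ \frac1n\sum_{j<n}|\varphi-1_C|(T^jz)\le\frac\epsilon4\Big\}
$$
has measure at least $1-\epsilon$. There is $c>0$ such that $\operatorname{dist}(z,z')\le cn^{-a}$ implies $|\varphi(T^jz)-\varphi(T^jz')|\le\epsilon/2$ for all $0\le j<n$. If, in addition, $z,z'\in Z_n$ then their names over $\{0,\dots,n-1\}$ are at distance at most $\epsilon$. It remains to partition $Z$ into $O(n^{a\dim Z})$ sets of diameter at most $cn^{-a}$. ∎

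**Example 1.3.** Let $(\phi_s)$ be a smooth flow on a compact manifold with $\|D\phi_s\|$ bounded by a polynomial in $|s|$. Unipotent flows, nilflows and linear flows on tori have this property. Given a $C^1$-function $\tau>0$, the time change is $T_tz:=\phi_{u(z,t)}z$, where $\int_0^{u(z,t)}\tau(\phi_sz)\,ds=t$. We have $u=O(|t|)$ and
$$
D_zu=-\frac1{\tau(\phi_uz)}\int_0^uD_z(\tau\circ\phi_s)\,ds .
$$
Hence $\|DT_t\|$ grows at most polynomially, and Proposition 1.2 applies to $T_1$. A joining of flows is a joining of their time-one maps. Therefore, by Theorem A, the flow $(T_t)$ is PID whenever it is mixing.

### 1.3. Spectrally small actions

We say that $T$ has *finite multiplicity* if there is $m$ with the following property. For each finite subset of $L^2(\mu_Z)$ and each $\epsilon>0$, there are $w_1,\dots,w_m\in L^2(\mu_Z)$ such that this subset lies within $\epsilon$ of the linear span of $\{w_l\circ T_t\mid l\le m,\ t\in G\}$.

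This holds if the Koopman representation is generated by finitely many vectors. It holds with $m=1$ if $T$ is of rank one along any sequence of shapes [Da, Definition 1.1]: take for $w_1$ the indicator of the base of a sufficiently fine tower.

We will use only the following consequence of finite multiplicity.

**Definition 1.4.** $T$ is *spectrally small* if for each $\epsilon>0$ there is $M\in\mathbb N$ such that, for all $v_1,\dots,v_M$ in the unit ball of $L^2(\mu_Z)$, there exist a finite non-empty $F\subset G$ and a subspace $V\subset L^2(\mu_Z)$ with
$$
\dim V\le\epsilon M\,\#F\qquad\text{and}\qquad\operatorname{dist}(v_j\circ T_u,V)\le\epsilon\quad\text{for all }j\le M,\ u\in F.
$$

**Proposition 1.5.** *$T$ is spectrally small in each of the following cases:*

(i) *$G$ is amenable and $T$ has finite multiplicity;*

(ii) *$G=\mathbb Z$ and the multiplicity function $m_{\rm ac}$ of the absolutely continuous part of the Koopman operator is finite almost everywhere.*

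*Proof.* (i) Take $M\ge2m/\epsilon$. There are $w_1,\dots,w_m$ and a finite $K\subset G$ such that each $v_j$ lies within $\epsilon$ of the span of $\{w_l\circ T_t\mid l\le m,\ t\in K\}$. Choose $F$ with $\#(KF)\le2\#F$, and let $V$ be the span of $\{w_l\circ T_t\mid l\le m,\ t\in KF\}$.

(ii) We work first in the complex $L^2$-space, and write $|\cdot|$ for Lebesgue measure on $\mathbb T=\mathbb R/\mathbb Z$. By dominated convergence, there is $M$ with
$$
\int_{\mathbb T}\min(m_{\rm ac},M)\,d\theta\le\frac{\epsilon^2M}{100}.
$$
The invariant subspace generated by $v_1,\dots,v_M$ is an orthogonal sum of $M$ cyclic subspaces, some of which may be trivial. We identify it with $\bigoplus_{l\le M}L^2(\mathbb T,\sigma_l)$, where $T_u$ acts as multiplication by $e^{2\pi iu\theta}$.

Let $E_l$ be the set where the density of the absolutely continuous part of $\sigma_l$ is positive. Then $\sum_l1_{E_l}\le\min(m_{\rm ac},M)$ almost everywhere, and $\sigma_l$ is carried by the union of $E_l$ with a Lebesgue null set. Hence there are compact sets $K_l$ and continuous functions $\varphi_{j,l}$ on $\mathbb T$ such that
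$$
\sum_l|K_l|\le\frac{\epsilon^2M}{100}\qquad\text{and}\qquad\|v_j-(1_{K_l}\varphi_{j,l})_{l}\|\le\frac\epsilon4\quad\text{for all }j.
$$

Let $n$ be large and let $F:=\{0,\dots,n-1\}$. Partition $\mathbb T$ into $L:=\lceil30n/\epsilon\rceil$ equal arcs $I$. Let $V'$ be spanned by the functions $1_{K_l\cap I}\in L^2(\sigma_l)$, over all $l$ and $I$. Since $K_l$ is compact, it meets at most $(|K_l|+o(1))L$ arcs as $n\to\infty$. Thus $\dim_{\mathbb C}V'\le\epsilon Mn/2$ for large $n$.

By uniform continuity, for large $n$ there are $v_j'\in V'$ with $\|v_j-v_j'\|\le\epsilon/2$. For $u\in F$, the function $e^{2\pi iu\theta}$ is uniformly within $2\pi n/L\le\epsilon/4$ of a function $e_u$ of modulus one which is constant on each arc. Then $e_uv_j'\in V'$ and $\|v_j\circ T_u-e_uv_j'\|\le\epsilon/4+\epsilon/2$. The space $V$ of real parts of the functions in $V'$ is as desired. ∎

## 2. An inequality for three $\sigma$-algebras

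There is no dynamics in this section. Let $\mathfrak A$, $\mathfrak B$, $\mathfrak C$ be sub-$\sigma$-algebras of a probability space with measure $\lambda$. Assume that $\mathfrak B$ is independent of $\mathfrak A$ and independent of $\mathfrak C$.

**Theorem 2.1.** *Let $\Omega$ be a set of $N$ elements. Let $(a_i)_{i\in\Omega}$, $(b_i)_{i\in\Omega}$ and $(c_i)_{i\in\Omega}$ be families in the unit balls of $L^2(\mathfrak A)$, $L^2(\mathfrak B)$ and $L^2(\mathfrak C)$ respectively. Suppose that for some $\eta\ge0$ and $D\ge1$,*
$$
\#\{j\in\Omega\mid|\langle b_i,b_j\rangle|>\eta\}\le D\quad\text{for each }i\in\Omega.
$$
*Let $r$ be the dimension of the span of $(c_i)_{i\in\Omega}$. Then*
$$
\bigg|\frac1N\sum_{i\in\Omega}\int a_ib_ic_i\,d\lambda\bigg|\le3\eta^{1/2}+4\Big(\frac{rD}N\Big)^{1/6}.
$$

It is essential for us that the term containing $\eta$ does not depend on $r$ or $N$. This is why no rate of mixing will be needed.

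*Proof.* Put $\theta:=rD/N$. By independence, $\|a_ib_i\|_2\le1$, so the left-hand side is at most $1$. It vanishes if $r=0$. We may therefore assume that $0<\theta\le1$.

Given a family $v=(v_i)_{i\in\Omega}$ in $L^2(\lambda)$, let $[v]:\mathbb R^\Omega\to L^2(\lambda)$ be the operator that sends the $i$-th basis vector to $v_i/\sqrt N$. Denote by $\|v\|_{(p)}$ its Schatten $p$-norm, i.e. the $\ell^p$-norm of its singular values. Then
$$
\|v\|_{(2)}^2=\frac1N\sum_i\|v_i\|_2^2,\qquad\|v\|_{(4)}^4=\frac1{N^2}\sum_{i,j}\langle v_i,v_j\rangle^2 .
$$

*Step 1.* Let $v$ and $w$ be any families in the unit balls of $L^2(\mathfrak A)$ and $L^2(\mathfrak C)$ respectively. Write $vb:=(v_ib_i)_i$, $wb:=(w_ib_i)_i$ and
$$
\Lambda(v,w):=\frac1N\sum_i\int v_ib_iw_i\,d\lambda=\operatorname{tr}\big([w]^*[vb]\big)=\operatorname{tr}\big([v]^*[wb]\big).
$$
Since $\mathfrak A$ and $\mathfrak B$ are independent, $\langle v_ib_i,v_jb_j\rangle=\langle v_i,v_j\rangle\langle b_i,b_j\rangle$. There are at most $ND$ pairs $(i,j)$ with $|\langle b_i,b_j\rangle|>\eta$. Hence $\|vb\|_{(4)}^4\le\eta^2\|v\|_{(4)}^4+D/N$. Hölder's inequality for Schatten norms yields
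$$
|\Lambda(v,w)|\le\|w\|_{(4/3)}\Big(\eta^2\|v\|_{(4)}^4+\frac DN\Big)^{1/4}. \tag{2-1}
$$
In the same way, the independence of $\mathfrak C$ and $\mathfrak B$ yields
$$
|\Lambda(v,w)|\le\|v\|_{(4/3)}\Big(\eta^2\|w\|_{(4)}^4+\frac DN\Big)^{1/4}. \tag{2-2}
$$

*Step 2.* We split the families $a$ and $c$ according to the size of their singular values. The operator $[a][a]^*$ is positive, of finite rank and of trace at most $1$. Its range is the span of the $a_i$. For $p\ge0$, let $P_p$ be its spectral projection for the interval $(2^{-p-1},2^{-p}]$, and let $\alpha_p$ be the sum of its eigenvalues in this interval. Thus $\sum_p\alpha_p\le1$. Put
$$
a^p:=(P_pa_i)_{i\in\Omega},\qquad a^{\ge q}:=\sum_{p\ge q}a^p .
$$
These families are obtained from $a$ by orthogonal projections onto subspaces of $L^2(\mathfrak A)$, so they lie in its unit ball. The squares of the non-zero singular values of $[a^p]$ are the eigenvalues that make up $\alpha_p$, and similarly for $[a^{\ge q}]$. Therefore
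$$
\|a^p\|_{(4/3)}\le2^{(p+1)/4}\alpha_p^{3/4},\qquad\|a^{\ge q}\|_{(4)}^4\le\sum_{p\ge q}2^{-p}\alpha_p. \tag{2-3}
$$
Define $c^q$, $c^{\ge q}$ and $\gamma_q$ from $[c][c]^*$ in the same way. They satisfy the analogue of (2-3).

*Step 3.* For each integer $Q\ge0$, bilinearity gives
$$
\Lambda(a,c)=\sum_{q<Q}\Lambda(a^{\ge q},c^q)+\sum_{p<Q}\Lambda(a^p,c^{\ge p+1})+\Lambda(a^{\ge Q},c^{\ge Q}).
$$
By (2-1), (2-3) and Hölder's inequality, the modulus of the first sum is at most
$$
\sum_{q<Q}\gamma_q^{3/4}\Big(\eta^2\sum_{p\ge q}2^{q+1-p}\alpha_p+\frac{2^{q+1}D}N\Big)^{1/4}\le\Big(4\eta^2+\frac{2^{Q+1}D}N\Big)^{1/4}.
$$
Here we used $\sum_q\gamma_q\le1$, $\sum_p\alpha_p\le1$ and $\sum_{q\le p}2^{q+1-p}\le4$. By (2-2), the second sum admits the same bound. Since $[c]$ has rank $r$, the Cauchy–Schwarz inequality bounds the last term by $\|c^{\ge Q}\|_{(2)}\le(r2^{-Q})^{1/2}$.

Choose $Q$ with $r\theta^{-1/3}\le2^Q<2r\theta^{-1/3}$. Then
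$$
|\Lambda(a,c)|\le2(4\eta^2+4\theta^{2/3})^{1/4}+\theta^{1/6}\le3\eta^{1/2}+4\theta^{1/6}.\qquad∎
$$

## 3. Joinings of a mixing action with a small one

In this section $\lambda$ is a joining of $R$, $S$ and $T$ in which $S$ is independent of $R$ and independent of $T$.

### 3.1. Products of translates

Let $K\subset G$ be a finite symmetric set. A tuple $s=(s_1,\dots,s_k)\in G^k$ is *$K$-separated* if $s_is_j^{-1}\notin K$ for all $i\ne j$. For a function $g$ on $Y$ we put
$$
g_s:=\prod_{i=1}^kg\circ S_{s_i}.
$$
We use the same notation for functions on $X$ and on $Z$.

**Lemma 3.1.** *Let $S$ be mixing of order $m$, let $g\in L^\infty(\mu_Y)$ have mean zero and let $\eta>0$. There is a finite symmetric $K\subset G$ such that $|\int g_t\,d\mu_Y|\le\eta$ for each $t\in G^m$ which has a coordinate $t_i$ with $t_it_j^{-1}\notin K$ for all $j\ne i$.*

*Proof.* Otherwise there is a sequence of tuples $t$ with $|\int g_t\,d\mu_Y|>\eta$ along which, after renumbering, $t_1t_j^{-1}\to\infty$ for all $j\ne1$. Pass to a subsequence along which each $t_it_j^{-1}$ is either constant or tends to infinity. The first alternative is an equivalence relation on $\{1,\dots,m\}$, and $\{1\}$ is one of its classes.

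If $J$ is a class and $j\in J$ then
$$
\prod_{i\in J}g\circ S_{t_i}=\varphi_J\circ S_{t_j},\qquad\text{where }\varphi_J:=\prod_{i\in J}g\circ S_{t_it_j^{-1}}
$$
is a fixed function. By multiple mixing, $\int g_t\,d\mu_Y\to\prod_J\int\varphi_J\,d\mu_Y$. The limit is $0$ because $\varphi_{\{1\}}=g$, a contradiction. ∎

**Proposition 3.2.** *Let $S$ be mixing of order $2k$, let $g$ have mean zero with $|g|\le1$, and let $\eta>0$. There are a finite symmetric $K\subset G$ and $D\ge1$ with the following property. Let $\Omega$ be a finite non-empty set of $K$-separated $k$-tuples. Let $(a_s)_{s\in\Omega}$ and $(c_s)_{s\in\Omega}$ lie in the unit balls of $L^2(\mu_X)$ and $L^2(\mu_Z)$, and let the $c_s$ span a space of dimension at most $r$. Then*
$$
\bigg|\frac1{\#\Omega}\sum_{s\in\Omega}\int a_s(x)g_s(y)c_s(z)\,d\lambda\bigg|\le3\eta^{1/2}+4\Big(\frac{rD}{\#\Omega}\Big)^{1/6}.
$$

*Proof.* Take a non-empty $K$ from Lemma 3.1 with $m=2k$. Suppose that $s,s'\in\Omega$ and $|\langle g_s,g_{s'}\rangle|>\eta$. Then each coordinate of the $2k$-tuple $(s,s')$ belongs to $Kt$ for some other coordinate $t$. As $s'$ is $K$-separated, every $s_i'$ belongs to $Ks_1\cup\dots\cup Ks_k$. Thus, for a given $s$, there are at most $D:=(k\,\#K)^k$ such $s'$. Now apply Theorem 2.1. ∎

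Both proofs below begin in the same way. If $S$ is not independent of $R\vee T$, there are measurable sets $A\subset X$, $B\subset Y$, $C\subset Z$ and a choice of sign such that the functions
$$
f:=1_A,\qquad g:=\pm(1_B-\mu_Y(B)),\qquad h:=1_C
$$
satisfy
$$
\delta:=\int f(x)g(y)h(z)\,d\lambda>0. \tag{3-1}
$$

### 3.2. The case of polynomial complexity

**Theorem 3.3.** *If $S$ is mixing of all orders and $T$ has polynomial complexity then $S$ is independent of $R\vee T$.*

*Proof.* Suppose that (3-1) holds. Choose $d$ such that $\operatorname{cov}(C,F,\delta/4)\le(\#F)^d$ for arbitrarily large $F$. Fix an even integer $k>d$. Then fix $\eta>0$ with $3\eta^{1/2}<(\delta/2)^k$, and take $K$ and $D$ from Proposition 3.2.

Let $F$ be one of the above sets. Assign to each $z\in Z$ a center $w(z)\in\{0,1\}^F$ of one of the covering balls which is nearest to the $(C,F)$-name of $z$. We choose it as a function of the name. Then $w$ is measurable, takes at most $(\#F)^d$ values, and
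$$
\int\frac1{\#F}\sum_{t\in F}|h(T_tz)-w(z)(t)|\,d\mu_Z(z)\le\frac\delta4+\frac\delta4 .
$$
Since $\lambda$ is invariant, the function
$$
\Phi(x,y,z):=\frac1{\#F}\sum_{t\in F}f(R_tx)\,g(S_ty)\,w(z)(t)
$$
satisfies $\int\Phi\,d\lambda\ge\delta/2$.

For $s\in F^k$, put $c_s(z):=\prod_{i=1}^kw(z)(s_i)$. As $k$ is even, Jensen's inequality gives
$$
\Big(\frac\delta2\Big)^k\le\int\Phi^k\,d\lambda=\frac1{(\#F)^k}\sum_{s\in F^k}\int f_s\,g_s\,c_s\,d\lambda .
$$
Every $c_s$ is a function of $w$. Hence the $c_s$ span a space of dimension at most $(\#F)^d$.

Let $\Omega$ be the set of $K$-separated tuples in $F^k$. The other tuples make up a proportion at most $k^2\#K/\#F$ of $F^k$, and each integral above has modulus at most $1$. In particular, $\#\Omega\ge(\#F)^k/2$ when $F$ is large. Proposition 3.2 now yields
$$
\Big(\frac\delta2\Big)^k\le\frac{k^2\#K}{\#F}+3\eta^{1/2}+4\big(2D(\#F)^{d-k}\big)^{1/6}.
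$$
Letting $\#F\to\infty$, we contradict the choice of $\eta$. ∎

### 3.3. The spectrally small case

**Theorem 3.4.** *If $S$ is mixing of order $4$ and $T$ is spectrally small then $S$ is independent of $R\vee T$.*

*Proof.* Suppose that (3-1) holds. Let $W$ be the diagonal action on $(X\times Y\times Z,\lambda)$ and let $\varphi:=f\otimes g\otimes h$. We claim that the set
$$
P:=\{t\in G\mid\langle\varphi\circ W_t,\varphi\rangle\ge\delta^2/2\}
$$
is infinite. Otherwise, for each $n$ there are $t_1,\dots,t_n$ with $t_it_j^{-1}\notin P$ for all $i\ne j$. Then
$$
\delta^2\le\Big\|\frac1n\sum_{i=1}^n\varphi\circ W_{t_i}\Big\|_2^2\le\frac1n+\frac{\delta^2}2,
$$
which is false for large $n$.

Fix $\eta>0$ with $3\eta^{1/2}<\delta^2/2$, and take $K$ and $D$ from Proposition 3.2 with $k=2$. Let $\epsilon>0$ and let $M$ be as in Definition 1.4. Choose a subset $E\subset P\setminus K$ of $M$ elements. Apply Definition 1.4 to the functions $v_t:=h\cdot(h\circ T_t)$, $t\in E$, to obtain $F$ and $V$.

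The set
$$
\Omega:=\{(u,tu)\mid u\in F,\ t\in E\}
$$
consists of exactly $M\,\#F$ pairs, all of them $K$-separated. For $s=(u,tu)\in\Omega$ we have $h_s=v_t\circ T_u$ and
$$
\int f_s\,g_s\,h_s\,d\lambda=\langle\varphi\circ W_u,\varphi\circ W_{tu}\rangle=\langle\varphi,\varphi\circ W_t\rangle\ge\frac{\delta^2}2 .
$$
Let $c_s$ be the orthogonal projection of $h_s$ onto $V$. Then $\|c_s\|_2\le1$ and $\|c_s-h_s\|_2\le\epsilon$. Since $\dim V\le\epsilon\,\#\Omega$, Proposition 3.2 gives
$$
\frac{\delta^2}2-\epsilon\le3\eta^{1/2}+4(\epsilon D)^{1/6}.
$$
The number $D$ does not depend on $\epsilon$. Letting $\epsilon\to0$, we contradict the choice of $\eta$. ∎

Theorem B follows from Theorems 3.3 and 3.4 and Proposition 1.5.

## 4. PID and disjointness

### 4.1. The class $\mathcal I(S)$

Fix an action $S$. Denote by $\mathcal I(S)$ the class of actions $T$ with the following property: for every $R$, and every joining in which $S$ is independent of $R$ and of $T$, the action $S$ is independent of $R\vee T$. Theorem B gives sufficient conditions for $T\in\mathcal I(S)$.

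**Lemma 4.1.** *$\mathcal I(S)$ is closed under factors and countable joinings.*

*Proof.* Let $\lambda$ be a joining in which $S$ is independent of $R$ and of $T$.

Suppose that $T$ is a factor of $\widetilde T\in\mathcal I(S)$. Join $\lambda$ with $\widetilde T$ relatively independently over $T$. For bounded functions $g$ and $\widetilde h$ on the spaces of $S$ and $\widetilde T$, we have $\int g\widetilde h=\int g\,\mathbb E(\widetilde h\mid T)=\int g\int\widetilde h$. So $S$ is independent of $\widetilde T$. Hence it is independent of $R\vee\widetilde T$, which contains $R\vee T$.

Suppose next that $T$ is a joining of $T^{(1)},T^{(2)},\ldots\in\mathcal I(S)$. By induction, $S$ is independent of $R\vee T^{(1)}\vee\dots\vee T^{(n)}$ for each $n$. These $\sigma$-algebras increase and generate $R\vee T$. ∎

### 4.2. Pairwise independent joinings

The passage to a relatively independent square in the next proof is a standard device (cf. [Ki2]).

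**Proposition 4.2.** *Let $T\in\mathcal I(T)$ and let $R$, $R'$ be arbitrary actions. Then every pairwise independent joining of $R$, $R'$ and finitely many copies of $T$ is the product measure. In particular, $T$ is PID.*

*Proof.* Consider first a pairwise independent joining $\lambda$ of $R$, $R'$ and one copy of $T$, with coordinates $x,x',z$. Let $(x,x_1',z_1,x_2',z_2)$ be the coordinates of its relatively independent square over $R$.

Given $(x,x_1',z_1)$, the conditional distribution of $z_2$ is that of $z$ given $x$, namely $\mu_Z$. So $z_1$ is independent of $z_2$. Likewise, $x_2'$ is independent of $(x_1',z_1)$. Since $z_1$ is independent of $x_1'$, it is therefore independent of the pair $(x_1',x_2')$.

As $T\in\mathcal I(T)$, the coordinate $z_1$ is independent of $(x_1',x_2',z_2)$. Hence, for all bounded $f'$ and $h$ with $\int h\,d\mu_Z=0$,
$$
\big\|\mathbb E_\lambda\big(f'(x')h(z)\mid x\big)\big\|_2^2=\mathbb E\big(f'(x_1')h(z_1)f'(x_2')h(z_2)\big)=0 .
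$$
Thus $T$ is independent of $R\vee R'$.

Now let there be $n$ copies $T^{(1)},\dots,T^{(n)}$. We have shown that $T^{(n)}$ is independent of $R\vee R'$. Using $T\in\mathcal I(T)$, we adjoin $T^{(1)},\dots,T^{(n-1)}$ one at a time, and find that $T^{(n)}$ is independent of the join of all the other coordinates. Induction on $n$ completes the proof. For the last claim, take $R$ and $R'$ trivial. ∎

*Proof of Theorem A.* By the multiple mixing theorem, $T$ is mixing of all orders. By Theorem B(i) or (iii), $T\in\mathcal I(T)$. Apply Proposition 4.2. ∎

*Proof of Theorem C.* Theorem B(ii) and Proposition 4.2 show that the action $T$ is PID. If $G$ is Abelian then the distribution of $(T_{t_1}z,\dots,T_{t_n}z)$ is a self-joining of $T$. The space of $n$-fold self-joinings is compact. Since $T$ is mixing, every limit point of these distributions, as $t_it_j^{-1}\to\infty$ for all $i\ne j$, is pairwise independent. Hence it is the product measure. ∎

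*Proof of Theorem D.* By the multiple mixing theorem, Theorem B and Lemma 4.1, we have $T\in\mathcal I(S)$. Claim (i) is now immediate.

To prove (ii), let $R$ be a factor of $S\times T$ which is independent of $S$. Then $R\vee T$ is independent of $S$. If $\psi$ is bounded and $R$-measurable then for all bounded $g$ and $h$,
$$
\int\psi\cdot(g\otimes h)=\int g\int\psi h=\int\mathbb E(\psi\mid T)\cdot(g\otimes h).
$$
Hence $\psi=\mathbb E(\psi\mid T)$. ∎

## 5. Sharpness of the hypotheses

### 5.1. The polynomial bound is optimal

Let $G$ act by automorphisms on a non-trivial compact Abelian group. If $x$ and $y$ are independent and Haar distributed then $(x,y,x+y)$ is a pairwise independent self-joining which is not the product measure. So such an action is never PID.

For example, the multiplicative group $\mathbb Q^*$ acts on the dual of $\mathbb Q$, and the Koopman representation on the functions of mean zero is the regular representation. This action is mixing and has finite multiplicity. Thus mixing of order $2$ would not suffice in Theorems B(ii) and C.

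The following construction is based on the classical way of producing $k$-wise independent variables from polynomials over finite fields [Jo].

**Theorem 5.1.** *Let $G=\bigoplus_{\mathbb N}\mathbb Z/2\mathbb Z$ and let $\omega(n)\to\infty$. There are finite subgroups $G_j\uparrow G$ and a $G$-action $T$ which is mixing of all orders, is not PID, and satisfies*
$$
\operatorname{cov}(C,G_j,\epsilon)\le(\#G_j)^{\omega(\#G_j)}
$$
*for all $C$, all $\epsilon>0$ and all sufficiently large $j$.*

*Proof.* Let $H_j$ be the field with $2^{m_j}$ elements, where $m_j$ is chosen below. We identify $G$ with the additive group $\bigoplus_{j\ge1}H_j$ and put $G_j:=H_1\oplus\dots\oplus H_j$.

For $t\in H_j$, let $v_j(t):=(1,t,\dots,t^j)\in H_j^{j+1}$. Let $V_j$ be the $\mathbb F_2$-span of these vectors, so $\dim V_j\le(j+1)m_j$. By the Vandermonde determinant, any set of at most $j+1$ of them is linearly independent. By the binomial formula, the maps $v_j(t)\mapsto v_j(t+a)$ extend to a linear action of $H_j$ on $V_j$.

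Put $M_0:=\mathbb F_2$ and $M_j:=V_1\otimes\dots\otimes V_j$, with tensor products over $\mathbb F_2$. Embed $M_j$ into $M_{j+1}$ by $\chi\mapsto\chi\otimes v_{j+1}(0)$. Then $G$ acts coordinatewise on $M:=\bigcup_jM_j$. Let $T$ be the dual action on the compact group $\widehat M$ with Haar measure. As noted above, $T$ is not PID.

We check multiple mixing on characters. Let $\chi_1,\dots,\chi_r\in M$ be not all zero. Choose $J\ge r$ such that $M_J$ contains them. It suffices to show that $\sum_it_i\chi_i\ne0$ whenever $t_1,\dots,t_r\in G$ are distinct modulo $G_J$. Take $J'>J$ with all $t_i\in G_{J'}$, and let $t_i'$ be the projection of $t_i$ to $G_J$. Then
$$
t_i\chi_i=(t_i'\chi_i)\otimes e_i,\qquad\text{where }e_i:=\bigotimes_{J<j\le J'}v_j(t_i(j)).
$$
For each $j>J$, the distinct vectors among $v_j(t_1(j)),\dots,v_j(t_r(j))$ extend to a basis of $V_j$. Hence $e_1,\dots,e_r$ are distinct members of a tensor product basis, and $\sum_it_i\chi_i\ne0$.

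Finally, choose $m_j$ inductively so large that $\omega(\#G_j)\ge(j+1)\dim M_{j-1}$. Given $C$ and $\epsilon$, there are $J$ and a set $C'$, measurable with respect to the characters in $M_J$, such that $C\triangle C'$ has measure at most $\epsilon^2$. For $j\ge J$, the $(C',G_j)$-name of a point is determined by the values of the characters in $M_j$. By (1-1),
$$
\operatorname{cov}(C,G_j,\epsilon)\le2^{\dim M_j}\le(2^{m_j})^{(j+1)\dim M_{j-1}}\le(\#G_j)^{\omega(\#G_j)}.\qquad∎
$$

### 5.2. Weak mixing does not suffice in Theorem B

The next example is in the spirit of the Rokhlin extensions studied in [LePa]. Its outer coordinates are not independent of each other, so it is not a counterexample to the question of [dJRu].

**Theorem 5.2.** *There are a weakly mixing transformation $S$, a transformation $T$ of polynomial complexity and a joining of $T$, $S$, $T$ in which $S$ is independent of each copy of $T$ but not of their join.*

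*Proof.* Let $\epsilon_n:=2^{-n-4}$. Choose integers $r_n\ge2$, with $q_0:=1$ and $q_{n+1}:=r_nq_n$, so that
$$
r_n\ge8^{q_n}\quad\text{and}\quad r_{n+1}\ge10/\epsilon_n\quad\text{for each even }n\ge0.
$$

*The transformation $S$.* Write $\|\cdot\|$ for the distance to the nearest integer. For even $n$, the set $\{\theta\in\mathbb T\mid\|q_n\theta\|\le\epsilon_n/r_n\}$ is a union of disjoint arcs. Each of them contains at least two arcs of the set with index $n+2$. Hence the intersection of these sets carries a symmetric non-atomic probability $\sigma$.

Let $S$ be the shift of the centered stationary Gaussian process $(y_t)_{t\in\mathbb Z}$ with spectral measure $\sigma$. It is weakly mixing. For $B:=\{y_0>0\}$ we have $\mu_Y(B)=1/2$ and $\mu_Y(B\triangle S^tB)=\pi^{-1}\arccos\widehat\sigma(t)$. Therefore
$$
\mu_Y(B\triangle S^{jq_n}B)\le2\epsilon_n\quad\text{for even $n$ and }0\le j<r_n. \tag{5-1}
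$$

*The transformation $T$.* Let $O:=\prod_{n\ge0}\{0,\dots,r_n-1\}$ be the odometer with its Haar measure. For $o\in O$ and $t,t'\in\mathbb Z$, write $t\sim_ot'$ if $o+t$ and $o+t'$ have the same digits in all odd places.

Put $Z:=O\times(\mathbb Z/2\mathbb Z)^{\mathbb Z}$. Define $\mu_Z$ by requiring that, given $o$, the second coordinate $\xi$ is constant on each $\sim_o$-class, with independent uniformly distributed values on distinct classes. The map $T(o,\xi):=(o+1,(\xi_{t+1})_t)$ preserves $\mu_Z$.

Let $C'$ depend on finitely many digits of $o$ and on the $\xi_t$ with $|t|\le L$. Let $n$ be large and even, and let $F:=\{0,\dots,q_{n+1}-1\}$. The $(C',F)$-name is determined by $o_0,\dots,o_n$ and by the restriction of $\xi$ to $[-L,q_{n+1}+L)$. This interval meets at most three of the intervals of length $q_{n+1}$ on which the digits of $o+t$ beyond the $n$-th are constant. On each of them, $\xi_t$ depends only on the odd digits of $o+t$ below the $n$-th, so it is given by at most $q_n$ bits. Thus there are at most $q_{n+1}8^{q_n}\le(\#F)^2$ names. By (1-1), $T$ has polynomial complexity.

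*The joining.* Put $e_N(o):=\sum_{n<N,\ n\text{ even}}o_nq_n$. By (5-1) and the Borel–Cantelli lemma, the limit
$$
c(o,y):=\lim_{N\to\infty}1_B(S^{-e_N(o)}y)
$$
exists almost everywhere. It differs from $1_B(y)$ on a set of measure at most $\sum_{n\text{ even}}2\epsilon_n=1/6$.

For almost every $o$, the relation $t\sim_ot'$ implies that $t-t'=e_N(o+t)-e_N(o+t')$ for all large $N$. Hence the sequence $t\mapsto c(o+t,S^ty)$ is constant on $\sim_o$-classes. It follows that the map
$$
\pi(y,o,\xi):=\big(o,(\xi_t+c(o+t,S^ty))_{t\in\mathbb Z}\big)
$$
intertwines $S\times T$ with $T$, and that $\pi(y,\cdot)$ preserves $\mu_Z$ for almost every $y$.

Let $\lambda$ be the distribution of $(\pi(y,z),y,z)$ under $\mu_Y\times\mu_Z$. The middle coordinate is independent of each of the other two. However, these two together determine $c(o,y)$. If $c(o,y)$ were independent of $y$, it would differ from $1_B(y)$ with probability $1/2$, whereas this probability is at most $1/6$. ∎
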